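\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{subsection}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ddt}{\tfrac{d}{dt}\big|_{0}}

\title{A short proof of the duality theorem for dynamical Poisson groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson groupoids, duality, dynamical $r$-matrices, Lie bialgebroids}

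\begin{document}

\begin{abstract}
Li and Parmentier proved that the dual of a dynamical Poisson groupoid over a
contractible base is a trivial Lie groupoid, with a Poisson bracket determined
by a morphism from the Hamiltonian unit and a groupoid $1$-cocycle. We prove
this theorem, in the same generality, by constructing the dual directly. The
cocycle is the integral of a closed $1$-form, and the morphism is the orbit map
of a Hamiltonian action. The construction uses neither the general integration
theorem for Lie bialgebroids nor the integration of their morphisms.
\end{abstract}

\maketitle

\section{Introduction.}

Dynamical Poisson groupoids were introduced by Etingof and Varchenko \cite{EV}.
They play the role for the classical dynamical Yang--Baxter equation that
Poisson Lie groups \cite{D} play for the ordinary one. Such a groupoid has the
form $X=U\times G\times U$, where $H\subset G$ are Lie groups and $U$ is an
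invariant open subset of $\fh^*$. It receives a Poisson groupoid morphism from
the Hamiltonian unit $H\times U\subset T^*H$.

Poisson groupoids have a duality theory, due to Weinstein \cite{W} and to
Mackenzie and Xu \cite{MX1,MX2}, and one wants to know what the dual $X^*$ looks
like. For contractible $U$ the answer is the duality theorem of Li and
Parmentier \cite[Theorem 3.2.4]{LP}. The dual is a trivial groupoid
$U\times G'\times U$, the Lie algebra of $G'$ is explicit, and the Poisson
bracket is given by a formula involving only a Poisson groupoid morphism
$I':H\times U\to U\times G'\times U$ and a $1$-cocycle $P'$, both unique. Our
purpose is to give a short and elementary proof of this result, stated below as
Theorem \ref{main}. We do not discuss the case study or the symplectic double
groupoids of \cite[Sections 4 and 5]{LP}.

The proof in \cite{LP} first obtains $X^*$ abstractly, from Mackenzie's
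trivialization theorem \cite{M} and the integration theorem for Lie bialgebroids
\cite{MX2}. It then obtains $I'$ by integrating a Lie algebroid morphism. To show
that $I'$ is Poisson and to identify the bracket, it classifies the
multiplicative bivector fields on trivial groupoids, computes their Lie
bialgebroids in full, and compares two cocycles on $H\times U$
\cite[2.2.3--2.2.5, 3.2.1, 3.2.3]{LP}. The comparison can now be replaced by one
more general theorem, the integration of Lie bialgebroid morphisms (see
\cite[\S1.5]{S}). Parmentier and Pujol \cite{PP,Pu} gave explicit
trivializations under additional algebraic hypotheses. More recently, \'Alvarez
\cite{A} observed that the Crainic--Fernandes criterion makes the Lie algebroid
of a dynamical $r$-matrix integrable whenever $\pi_2(U)=0$.

We proceed in the opposite order, writing down the bracket first and then
checking that it is the dual one. Two observations make this short.

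First, all terms of the desired bracket except $P'$ can be read off from an
anchor map. What is left of the Lie bialgebroid is a closed $1$-form on
$G'\times U$, and $P'$ is its integral. A single identity then gives both the
Jacobi identity and the duality (Proposition \ref{construct}). Since the bracket
has the right form from the start, no classification is needed.

Second, for any Poisson groupoid bracket of this form, the components of the
target map have complete Hamiltonian vector fields. They generate an action of
$H$, and $I'$ is obtained by letting $H$ act on the units. By equivariance it is
enough to check that $I'$ is Poisson at the units, where this follows from
coisotropy (Proposition \ref{morphism}). This replaces both the integration of a
Lie algebroid morphism and the comparison of cocycles. As a result, the bracket
of the dual Lie algebroid has to be computed only on constant sections.

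Apart from the facts needed to define the dual, we use linear differential
equations, the exactness of closed $1$-forms on a simply connected manifold, and
the classical theorems of Lie and Palais.

Several ingredients are borrowed. The proof of the trivialization lemma is the
homotopy argument found in Meinrenken's paper \cite[\S3.2]{Me}. The splitting of
the differential of a transitive Lie bialgebroid into an inner part and a cocycle
is due to Liu and Xu \cite{LX} and to Chen and Liu \cite{CL}, who also give the
corresponding form of a transitive Poisson groupoid. The identity
\eqref{key} is a known property of Poisson groupoids \cite{X,ILX}. Our way of
deducing the Jacobi identity follows Lu and Weinstein's argument for groups
\cite{LW}, which was extended to groupoids in \cite{ILX}. The link between
Hamiltonian $H$-actions and the groupoid $T^*H$ goes back to Mikami and Weinstein
\cite{MW}. Our contribution is to combine these ideas with the orbit argument into
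a direct proof of the duality theorem.

Section 2 fixes the conventions, introduces the brackets, and constructs the
morphism from the Hamiltonian unit. Section 3 constructs the dual and proves the
theorem. The appendix checks that our definition of a dynamical Poisson groupoid
agrees with that of \cite{LP}, and recalls why the dual is unique.

\section{A family of brackets on trivial Lie groupoids.}

\subsection{Preliminaries.}

Throughout, $H$ is a connected and simply connected Lie group with Lie algebra
$\fh$, and $U\subset\fh^*$ is a connected $\Ad_H^*$-invariant open set. As in
\cite{LP}, $\Ad^*$ and $\ad^*$ are the transposes of $\Ad$ and $\ad$. Morphisms
of groupoids and algebroids over $U$ are base preserving. A bivector field $\Pi$
defines the bracket $\{f,g\}=\Pi(df,dg)$.

Let $B$ be a Lie algebroid with anchor $a$. We normalize the Schouten bracket on
$\Gamma(\wedge B)$ so that
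\[
[s,\varphi]=a(s)\varphi,\qquad [\Lambda,s]=-[s,\Lambda],\qquad
[\Lambda,\varphi]=\Lambda(\,\cdot\,,a^*d\varphi)
\]
for $\varphi,s,\Lambda$ of degrees $0,1,2$. The operator $[\Lambda,\cdot\,]$ is a
derivation of degree one of both the wedge product and the Schouten bracket, and
its square is $\frac12[[\Lambda,\Lambda],\cdot\,]$. A Lie algebroid structure
$(a_*,[\,,\,]_*)$ on $B^*$ is determined by its differential $d_*$. This is the
derivation of square zero of the algebra $\Gamma(\wedge B)$ given by
\begin{equation}\label{cartan}
\begin{aligned}
\la\theta,d_*\varphi\ra&=a_*(\theta)\varphi,\\
d_*s(\theta,\theta')&=a_*(\theta)\la\theta',s\ra-a_*(\theta')\la\theta,s\ra
-\la[\theta,\theta']_*,s\ra .
\end{aligned}
\end{equation}

\begin{definition}[\cite{W,MX1,KS}]
The pair $(B,B^*)$ is a \emph{Lie bialgebroid} if $d_*$ is a derivation of the
Schouten bracket. A bivector field $\Pi$ on a Lie groupoid $Y$ is
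\emph{multiplicative} if $\Pi\oplus\Pi\oplus(-\Pi)$ vanishes on pairs of
covectors conormal to the graph of the multiplication. If $\Pi$ is also Poisson,
$(Y,\Pi)$ is a \emph{Poisson groupoid}.
\end{definition}

Let $Y$ be a Lie groupoid over $U$ with target $\alpha$ and source $\beta$. We
identify $U$ with the set of units, and for $Z\in\fh$ we write
$Z_\alpha=\la\alpha,Z\ra$ and $Z_\beta=\la\beta,Z\ra$. The Lie algebroid of $Y$
is $A(Y)=\ker T\alpha|_U$. Every $S\in\Gamma(\wedge A(Y))$ has a left invariant
extension $S^l$, with $\varphi^l=\beta^*\varphi$ for functions, and
$[S^l,T^l]=[S,T]^l$. The dual bundle $A(Y)^*$ is the conormal bundle of $U$. Its
sections are the $\theta_f=df|_U$, where $f$ belongs to the ideal $\cN$ of
functions vanishing on $U$.

We recall the standard facts on which the notion of duality rests
\cite{W,MX1,KS}. If $Y$ is a Poisson groupoid, then $\{\cN,\cN\}\subset\cN$, and
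\begin{equation}\label{conormal}
[\theta_f,\theta_g]_*=\theta_{\{f,g\}},\qquad
a_*(\theta_f)\varphi=\{f,\beta^*\varphi\}|_U\qquad(f,g\in\cN)
\end{equation}
defines a Lie algebroid structure on $A(Y)^*$. The pair $(A(Y),A(Y)^*)$ is a Lie
bialgebroid, called the \emph{tangent Lie bialgebroid} of $Y$, and
$(A(Y)^*,A(Y))$ is a Lie bialgebroid as well.

We shall also use the theorem of Palais \cite{Pa}. Let $Z\mapsto V_Z$ be a linear
map from $\fh$ to the vector fields on a manifold, such that each $V_Z$ is
complete and $[V_Z,V_W]=-V_{[Z,W]}$. Then there is a smooth left action of $H$ in
which $e^{tZ}$ acts by the flow of $V_Z$.

For a function of a group variable $x$, put
\[
\la Df,u\ra=\ddt f(e^{tu}x),\qquad \la D'f,u\ra=\ddt f(xe^{tu}),
\qquad\text{so that}\quad D'f=\Ad_x^*Df .
\]
The derivative with respect to a variable in $U$ is written $\delta f\in\fh$, or
$\delta_1f$ and $\delta_2f$ when there are two such variables.

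\begin{example}[The Hamiltonian unit]
This is the action groupoid $H\times U$, with $\alpha(h,p)=\Ad^*_{h^{-1}}p$,
$\beta(h,p)=p$ and $(h,\alpha(k,p))\cdot(k,p)=(hk,p)$. It is a Poisson groupoid
for the bracket
\[
\{f,g\}_0=\la D'f,\delta g\ra-\la D'g,\delta f\ra-\la p,[\delta f,\delta g]\ra ,
\]
which is invariant under the action $k\cdot(h,p)=(kh,p)$. With
$W=\Ad_{h^{-1}}Z$ we have $\delta Z_\alpha=W$ and $D'Z_\alpha=\ad^*_Wp$. Hence
\begin{equation}\label{unit}
\{f,Z_\alpha\}_0(h,p)=\la D'f,W\ra=\ddt f(e^{tZ}h,p).
\end{equation}
\end{example}

\subsection{The brackets and the Hamiltonian unit.}

Let $K$ be a connected Lie group with Lie algebra $\fk$, and let
$Y=U\times K\times U$ be the trivial groupoid:
\[
\alpha(p,x,q)=p,\qquad\beta(p,x,q)=q,\qquad(p,x,q)(q,y,r)=(p,xy,r).
\]
Its Lie algebroid is the product $TU\times\fk$, whose dual has fiber
$\fh\times\fk^*$. A smooth map $P:Y\to\wedge^2\fk$ is a \emph{$1$-cocycle} if
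\begin{equation}\label{cocycle}
P(p,xy,r)=P(p,x,q)+\Ad_xP(q,y,r).
\end{equation}
A $1$-cocycle vanishes on the units. In \cite{LP}, the value $P(\xi,\xi')$ is
written $\la\xi,P\xi'\ra$.

To any smooth maps $j:U\to L(\fh,\fk)$ and $P:Y\to\wedge^2\fk$ we attach the
bracket of \cite[Theorem 2.2.5]{LP}, where $j$ is denoted by $A_\chi$:
\begin{equation}\label{bracket}
\begin{aligned}
\{f,g\}_{j,P}(p,x,q)={}&\la p,[\delta_1f,\delta_1g]\ra-\la q,[\delta_2f,\delta_2g]\ra\\
&-\la j(p)\delta_1f,Dg\ra-\la j(q)\delta_2f,D'g\ra\\
&+\la j(p)\delta_1g,Df\ra+\la j(q)\delta_2g,D'f\ra+P(Df,Dg).
\end{aligned}
\end{equation}
This has a more compact form. Define $\Lambda\in\Gamma(\wedge^2(TU\times\fk))$ by
\begin{equation}\label{Lambda}
\Lambda_q\big((Z,\xi),(Z',\xi')\big)
=-\la q,[Z,Z']\ra-\la j(q)Z,\xi'\ra+\la j(q)Z',\xi\ra .
\end{equation}
Write a covector $df$ as the triple $(\delta_1f,Df,\delta_2f)$. For
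$\omega=(Z_1,\xi,Z_2)$ at $(p,x,q)$, put $\tilde\alpha\omega=(-Z_1,\xi)$ and
$\tilde\beta\omega=(Z_2,\Ad_x^*\xi)$. The bivector field of \eqref{bracket} is then
\begin{equation}\label{compact}
\Pi(\omega,\omega')=\Lambda_q(\tilde\beta\omega,\tilde\beta\omega')
-\Lambda_p(\tilde\alpha\omega,\tilde\alpha\omega')+P(\xi,\xi').
\end{equation}
The first term is $\Lambda^l$, and we name the other two by writing
$\Pi=\Lambda^l-\Lambda^r+P^r$.

At a unit, the conormal covectors are the triples $(-Z,\xi,Z)$. They span the
cotangent space together with the $dZ_\alpha$, and also together with the
$dZ_\beta$.

\begin{lemma}\label{mult}
The bivector field \eqref{compact} is multiplicative if and only if $P$ is a
$1$-cocycle. In that case $\{\cN,\cN\}_{j,P}\subset\cN$.
\end{lemma}

\begin{proof}
The covectors conormal to the graph at $\big((p,x,q),(q,y,r),(p,xy,r)\big)$ are
the $(\omega_1,\omega_2,-\omega_3)$ with
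\begin{equation}\label{graph}
\omega_1=(Z_1,\xi,Z_2),\qquad\omega_2=(-Z_2,\Ad^*_x\xi,Z_3),\qquad
\omega_3=(Z_1,\xi,Z_3).
\end{equation}
They satisfy $\tilde\alpha\omega_1=\tilde\alpha\omega_3$,
$\tilde\beta\omega_1=\tilde\alpha\omega_2$ and
$\tilde\beta\omega_2=\tilde\beta\omega_3$. So all terms in $\Lambda$ cancel from
the condition
\begin{equation}\label{additive}
\Pi(\omega_3,\omega_3')=\Pi(\omega_1,\omega_1')+\Pi(\omega_2,\omega_2'),
\end{equation}
and what remains is \eqref{cocycle}. For the last assertion, note that at a unit
$P=0$, and $\tilde\alpha\omega=\tilde\beta\omega$ for conormal $\omega$.
\end{proof}

\begin{proposition}\label{morphism}
Suppose that $(Y,\{\,,\,\}_{j,P})$ is a Poisson groupoid. Then there is exactly
one Poisson groupoid morphism $I:H\times U\to Y$. It has the form
\begin{equation}\label{I}
I(h,p)=(\Ad^*_{h^{-1}}p,\ \chi(h,p),\ p),\qquad\text{and}\qquad
j(p)Z=\ddt\chi(e^{tZ},p).
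\end{equation}
\end{proposition}

\begin{proof}
By \eqref{bracket}, the Hamiltonian vector field $V_Z=\{\,\cdot\,,Z_\alpha\}$ is
\begin{equation}\label{VZ}
\dot p=-\ad_Z^*p,\qquad \dot x\,x^{-1}=j(p)Z,\qquad\dot q=0 .
\end{equation}
The solution $p(t)=\Ad^*_{e^{-tZ}}p$ stays in $U$, and an equation
$\dot\gamma\gamma^{-1}=u(t)$, $\gamma(0)=1$, on a Lie group can be solved for all
time. So $V_Z$ is complete, and its flow multiplies $x$ on the left by an element
depending only on $t$ and $p$. The Jacobi identity gives
$[V_Z,V_W]=-V_{[Z,W]}$. By Palais' theorem these flows generate an action of $H$
by Poisson maps, necessarily of the form
\begin{equation}\label{action}
h\cdot(p,x,q)=(\Ad^*_{h^{-1}}p,\ \chi(h,p)x,\ q).
\end{equation}
Define $I(h,p)=h\cdot(p,1,p)$. Then \eqref{I} holds. The action law reads
$\chi(hk,p)=\chi(h,\Ad^*_{k^{-1}}p)\chi(k,p)$, which says that $I$ is a groupoid
morphism.

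The map $I$ is equivariant, and $H$ preserves both brackets. It is therefore
enough to prove $\{I^*f,I^*g\}_0=I^*\{f,g\}$ at the points $(1,p)$. There we need
only consider the case $g=Z_\alpha$ and the case $f,g\in\cN$. In the first case
$I^*Z_\alpha=Z_\alpha$, and both sides equal $\ddt f(I(e^{tZ},p))$, by
\eqref{unit} and the definition of $I$. In the second case both sides vanish,
because $I^*f$ and $I^*g$ also vanish on the units.

Finally, any Poisson groupoid morphism $H\times U\to Y$ pulls $Z_\alpha$ back to
$Z_\alpha$, so it intertwines the Hamiltonian flows of these functions. It is
thus equivariant. It sends $(1,p)$ to $(p,1,p)$, so it equals $I$.
\end{proof}

\begin{definition}\label{dynamical}
Let $G$ be a connected Lie group containing $H$ as a Lie subgroup, and let
$\iota:\fh\to\fg$ be the inclusion. A Poisson groupoid $X=U\times G\times U$ is
\emph{dynamical} if its bracket is $\{\,,\,\}_{\iota,P}$ for some $1$-cocycle $P$.
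\end{definition}

This is equivalent to \cite[Definition 2.2.6]{LP}; see Appendix A1. The cocycle
$P$ need not be a coboundary.

\section{Duality.}

From now on $U$ is contractible.

\subsection{Transitive Lie bialgebroids over $U$.}

For a Lie algebroid $B$, let $B^-$ be the same bundle with the opposite anchor
and the opposite bracket.

\begin{definition}
The \emph{dual} of a Poisson groupoid $X$ over $U$ is a Poisson groupoid $X^*$
over $U$, with connected and simply connected $\alpha$-fibers, whose tangent Lie
bialgebroid is isomorphic to $(A(X)^*,A(X)^-)$.
\end{definition}

The sign is that of \cite[Definition 3.1.1]{LP}. When the dual exists, it is
unique up to isomorphism (\cite{MX2}; see Appendix A2). Our task is therefore to
exhibit one dual of the required form.

\begin{lemma}[Mackenzie \cite{M}]\label{trivial}
Let $B$ be a Lie algebroid over $U$ with surjective anchor $a$. Let $q_0\in U$,
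and let $\fk$ be the Lie algebra $\ker a_{q_0}$. Then $B\simeq TU\times\fk$.
\end{lemma}

\begin{proof}
We follow \cite{Me}. Choose a smooth map $F:\mathbb R\times U\to U$ with
$F(0,\cdot)=q_0$ and $F(1,\cdot)=\mathrm{id}$. Since $a$ is onto, the pull-back
\[
E=\{(v,b)\in T(\mathbb R\times U)\times B\ :\ TF(v)=a(b)\}
\]
is a Lie algebroid over $\mathbb R\times U$, with surjective anchor
$(v,b)\mapsto v$. Let $E'$ be the subalgebroid defined by $dt(v)=0$. Its
restriction $E_t$ to $\{t\}\times U$ is the pull-back of $B$ by $F(t,\cdot)$, so
$E_0=TU\times\fk$ and $E_1=B$.

Choose a section $e$ of $E$ with anchor $\partial_t$. The operator $[e,\cdot\,]$
preserves $\Gamma(E')$, and by the Leibniz rule $[e,s]=0$ is a linear ordinary
differential equation in $t$. Each section of $E_0$ therefore extends to a unique
solution $s\in\Gamma(E')$. The anchor of a solution commutes with $\partial_t$,
and the bracket of two solutions is a solution by the Jacobi identity. Hence
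$s|_{t=0}\mapsto s|_{t=1}$ is a Lie algebroid isomorphism $E_0\to E_1$.
\end{proof}

\begin{proposition}\label{construct}
Let $K$ be connected and simply connected, $Y=U\times K\times U$ and
$B=TU\times\fk$. Let $(B,B^*)$ be a Lie bialgebroid whose differential is given
on linear functions by
\begin{equation}\label{hyp}
(d_*\la\,\cdot\,,Z\ra)(q)=(\ad_Z^*q,\ j(q)Z),\qquad Z\in\fh,
\end{equation}
for some smooth $j:U\to L(\fh,\fk)$. Then there is a $1$-cocycle $P$ such that
$(Y,\{\,,\,\}_{j,P})$ is a Poisson groupoid with tangent Lie bialgebroid
$(B,B^*)$.
\end{proposition}

\begin{proof}
We shall choose $P$ so that $\Pi=\Lambda^l-\Lambda^r+P^r$ satisfies
\begin{equation}\label{key}
[\Pi,S^l]=(d_*S)^l\qquad\text{for all }S\in\Gamma(\wedge B).
\end{equation}

\emph{(i) The cocycle.} The operator $c=[\Lambda,\cdot\,]-d_*$ is a derivation of
the wedge product and of the Schouten bracket. By \eqref{Lambda} and \eqref{hyp}
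it kills linear functions, hence all functions, so it is $C^\infty(U)$-linear.
For $s\in\Gamma(B)$ and any function $\varphi$ we get
$[cs,\varphi]=c[s,\varphi]=0$. This means that $cs$ takes values in
$\wedge^2\fk$.

For a map $T:U\to\wedge^2\fk$, put $\widehat T(x,q)=\Ad_xT(q)$. Then
$T^l=\widehat T^{\,r}$ and $s^l\widehat T=\widehat{[s,T]}$. The vector fields
$s^l$ do not involve $p$, and they span the tangent spaces of $K\times U$. So we
may define a $\wedge^2\fk$-valued $1$-form $\vartheta$ on $K\times U$ by
$\vartheta(s^l)=\widehat{cs}$. This form is closed, because $c$ is a derivation:
\[
d\vartheta(s_1^l,s_2^l)=\Ad_x\big([s_1,cs_2]-[s_2,cs_1]-c[s_1,s_2]\big)(q)=0 .
\]
As $K\times U$ is simply connected, we can set
\begin{equation}\label{P}
P(p,x,q)=\int_{(1,p)}^{(x,q)}\vartheta .
\end{equation}
Left translation by $x\in K$ pulls $\vartheta$ back to $\Ad_x\vartheta$. Splitting
the integral from $(1,p)$ to $(xy,r)$ at the point $(x,q)$ therefore gives
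\eqref{cocycle}. By Lemma \ref{mult}, $\Pi$ is multiplicative and
$\{\cN,\cN\}\subset\cN$.

\emph{(ii) The identity \eqref{key}.} The term $\Lambda^r$ is built from functions
of $p$, the fields $\partial/\partial p_i$ and right invariant fields on $K$. All
of these commute with every $S^l$. Moreover $[P^r,\varphi^l]=0$ and
$[P^r,s^l]=-(s^lP)^r=-(cs)^l$. So for $S$ of degree $0$ or $1$,
\[
[\Pi,S^l]=[\Lambda,S]^l-(cS)^l=(d_*S)^l .
\]
The general case follows by the Leibniz rule.

\emph{(iii) The Jacobi identity.} Let $J=[\Pi,\Pi]$. By \eqref{key},
$[J,S^l]=2(d_*^2S)^l=0$ for all $S$. Taking for $S$ a linear function, we see that
$J$ vanishes whenever one of its arguments is some $dZ_\beta$. At a unit, $J$ also
vanishes on any three conormal covectors, since the Jacobiator of three functions
in $\cN$ lies in $\cN$. Hence $J=0$ at the units.

Now take for $S$ a constant section $s$. Then $s^l$ commutes with the frame of
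$TY$ formed by the $\partial/\partial p_i$, the $\partial/\partial q_i$ and a
basis of right invariant fields on $K$. So the components of $J$ in this frame are
killed by all such $s^l$, and do not depend on $(x,q)$. They vanish at $(p,1,p)$,
hence everywhere.

\emph{(iv) The tangent Lie bialgebroid.} For $f,g\in\cN$, evaluate \eqref{key} in
degrees $0$ and $1$ on $df$ and $dg$ along $U$:
\[
\la\theta_f,d_*\varphi\ra=\{f,\beta^*\varphi\}|_U,\qquad
d_*s(\theta_f,\theta_g)=\big(\{f,s^lg\}-\{g,s^lf\}-s^l\{f,g\}\big)\big|_U .
\]
Here $s^lg$ agrees with $\beta^*\la\theta_g,s\ra$ modulo $\cN$, and likewise for
$f$. Comparing with \eqref{cartan}, we see that $d_*$ is the differential of the
Lie algebroid \eqref{conormal}.
\end{proof}

\subsection{The duality theorem.}

Let $X=U\times G\times U$ be a dynamical Poisson groupoid with cocycle $P$. We
identify $A(X)^*$ with $U\times\fh\times\fg^*$, the pair $(Z,\xi)$ standing for
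the conormal covector $(-Z,\xi,Z)$. Let $\delta_1P$ and $\partial P$ be the
derivatives of $P$ at $(q,1,q)$ in its first and second variables.

\begin{lemma}\label{vertex}
The anchor of $A(X)^*$ at $q$ is $a_*(Z,\xi)=\iota^*\xi-\ad_Z^*q$. The bracket of
two constant sections is
\begin{equation}\label{k}
\begin{aligned}
[(Z,\xi),(Z',\xi')]_*=\big(&-[Z,Z']-\delta_1P(\cdot)(\xi,\xi'),\\
&\ \ad^*_{\iota Z}\xi'-\ad^*_{\iota Z'}\xi+\partial P(\cdot)(\xi,\xi')\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The constant section $(Z,\xi)$ is $\theta_f$ for $f=\la q-p,Z\ra+b(x)$, where
$b(1)=0$ and $Db(1)=\xi$. By \eqref{bracket},
$\{f,W_\beta\}|_U=\la\iota W,\xi\ra-\la q,[Z,W]\ra$, which gives the anchor. If
$f'$ and $b'$ are chosen in the same way for $(Z',\xi')$, then
\[
\{f,f'\}=\la p-q,[Z,Z']\ra+\la Db',(1-\Ad_x)\iota Z\ra
-\la Db,(1-\Ad_x)\iota Z'\ra+P(Db,Db').
\]
The factors $p-q$, $1-\Ad_x$ and $P$ vanish at the units, so only they need to be
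differentiated. Applying $(-\delta_1,D)$ at $(q,1,q)$ gives \eqref{k}.
\end{proof}

\begin{theorem}[Duality; {\cite[Theorem 3.2.4]{LP}}]\label{main}
Let $H$ be connected and simply connected, let $U$ be contractible, and let
$X=U\times G\times U$ be a dynamical Poisson groupoid. Fix $q_0\in U$, and let
$G'$ be the connected and simply connected Lie group whose Lie algebra is
\[
\fk=\{(Z,\xi)\in\fh\times\fg^*\ :\ \ad_Z^*q_0=\iota^*\xi\},
\]
with the bracket \eqref{k} taken at $q_0$. Then the dual $X^*$ exists and is
isomorphic, as a Poisson groupoid, to the trivial groupoid $U\times G'\times U$
with a bracket $\{\,,\,\}_{j',P'}$ of the form \eqref{bracket}. Here $P'$ is a
$1$-cocycle with values in $\wedge^2\fk$, and $j'(p)Z=\ddt\chi'(e^{tZ},p)$ for a
Poisson groupoid morphism
\[
I':H\times U\to U\times G'\times U,\qquad
I'(h,p)=(\Ad^*_{h^{-1}}p,\ \chi'(h,p),\ p).
\]
The bracket determines both $I'$ and $P'$ uniquely.
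\end{theorem}

\begin{proof}
Since $\iota^*$ is onto, Lemma \ref{vertex} shows that the anchor of $A(X)^*$ is
onto, and that its kernel at $q_0$ is the Lie algebra $\fk$. Lemma \ref{trivial}
gives an isomorphism $\tau:A(X)^*\to TU\times\fk$.

The differential of the Lie bialgebroid $(A(X)^*,A(X)^-)$ sends the linear
function $\la\,\cdot\,,Z\ra$ to the constant section $(-Z,0)$, because the anchor
of $A(X)^-$ is $(\lambda,u)\mapsto-\lambda$. This section has anchor $\ad^*_Zq$.
We can thus define $j'$ by
\begin{equation}\label{jprime}
\tau_q(-Z,0)=(\ad^*_Zq,\ j'(q)Z),
\end{equation}
and the Lie bialgebroid, transported by $\tau$, satisfies \eqref{hyp}. Proposition
\ref{construct} gives a $1$-cocycle $P'$ for which it is the tangent Lie
bialgebroid of the Poisson groupoid $(U\times G'\times U,\{\,,\,\}_{j',P'})$. The
$\alpha$-fibers $G'\times U$ are connected and simply connected, so this Poisson
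groupoid is the dual of $X$.

Proposition \ref{morphism} gives the existence and uniqueness of $I'$ and its
relation to $j'$. Finally, $P'$ is unique because $P'(Df,Dg)=\{f,g\}$ for
functions $f,g$ of the $G'$-variable alone.
\end{proof}

\begin{remarks}
(a) As in \cite{LP}, the bracket on $U\times G'\times U$ depends on the choice of
$\tau$. Once $\tau$ is chosen, \eqref{jprime} gives $j'$, the integral \eqref{P}
gives $P'$, and the differential equation \eqref{VZ} gives $\chi'$.

(b) Theorem 2.2.5 of \cite{LP} records three properties along with the formula
\eqref{bracket}, and all three hold here. The condition on $P'\circ I'$ is the
Poisson property of $I'$, written for two functions on $G'$. The differential
equation for $P'$ is the Jacobi identity, written for three functions on $G'$.
The third property is biequivariance in the sense of \cite{EV}. The action
\eqref{action} is Hamiltonian with equivariant momentum map $\alpha$. The inversion
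of a Poisson groupoid is anti-Poisson \cite{W}, so
\[
(p,x,q)\cdot h=\big(h^{-1}\cdot(p,x,q)^{-1}\big)^{-1}
=(p,\ x\,\chi'(h,\Ad_h^*q),\ \Ad^*_hq)
\]
is a Hamiltonian right action with equivariant momentum map $\beta$. The two
actions commute, and $\{Z_\alpha,W_\beta\}=0$ by \eqref{bracket}.
\end{remarks}

\section*{Appendix.}

Both verifications below rest on one remark: \emph{a multiplicative bivector field
$\Delta$ on $U\times K\times U$ that vanishes at the units equals $Q^r$ for a
$1$-cocycle $Q$.}

To see this, apply \eqref{additive} to $\Delta$. Take the first arrow to be a
unit, and take $\xi'=0$ and $Z_2'=Z_3'=0$ in \eqref{graph}. This gives
$\Delta(\cdot,dZ_\alpha)=0$ everywhere. Taking the second arrow to be a unit, with
$\xi'=0$ and $Z_1'=Z_2'=0$, gives $\Delta(\cdot,dZ_\beta)=0$. So $\Delta=Q^r$ for
some $Q$, and \eqref{additive} is then the cocycle identity.

\subsection*{A1. The definition of a dynamical Poisson groupoid}
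In \cite{LP}, a Poisson groupoid $X=U\times G\times U$ is called dynamical when
$I(h,p)=(\Ad^*_{h^{-1}}p,h,p)$ is a Poisson map. Definition \ref{dynamical}
implies this by Proposition \ref{morphism}, since $j=\iota$ gives $\chi(h,p)=h$.

Conversely, suppose that $I$ is Poisson. By \eqref{unit},
\[
\{f,Z_\alpha\}(p,1,p)=\ddt f(I(e^{tZ},p))=\{f,Z_\alpha\}_{\iota,0}(p,1,p).
\]
Both brackets also vanish on pairs of conormal covectors, so they agree at the
units. By the remark they differ by some $Q^r$, that is,
$\{\,,\,\}=\{\,,\,\}_{\iota,Q}$.

\subsection*{A2. Uniqueness of the dual}
An isomorphism between the Lie algebroids of two Lie groupoids with connected and
simply connected $\alpha$-fibers comes from an isomorphism of the groupoids
\cite[Theorem A.1]{MX2}. We use this standard fact only to speak of \emph{the}
dual. It reduces uniqueness to the comparison of two Poisson groupoid structures
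on $U\times G'\times U$ with the same tangent Lie bialgebroid.

These structures vanish on pairs of conormal covectors and have the same $a_*$, so
they agree at the units and differ by some $Q^r$. They have the same $[\,,\,]_*$,
so $dQ=0$ at the units by \eqref{conormal}. Differentiating the cocycle identity
in $(y,r)$ at $(1,q)$ shows that $Q(p,x,q)$ does not depend on $(x,q)$. Hence
$Q(p,x,q)=Q(p,1,p)=0$.

\end{document}
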